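\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fl}{{\mathfrak{l}}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Hardy's formula on residue classes]{Vanishing of the error term in Hardy's formula for sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardy's singular series gives the exact number of representations of $n$ as a sum of $s$ squares when $5\leq s\leq 8$. Rankin proved that it fails for some $n$ as soon as $s\geq 9$. In this paper we determine, for every $s\geq 9$, all reduced residue classes on which the formula remains exact. They exist only for $s=9,10,11,15$. The classification extends, with $s=12$ added, to every class $B$ modulo $A$ such that an analogue of Lehmer's conjecture holds at the odd primes dividing $\gcd(A,B)$. We also prove that, in all even ranks $s\geq 4$ together, only finitely many primitive positive definite quadratic forms satisfy a nontrivial identity of this kind on a reduced class.
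\end{abstract}

\maketitle

\section{Introduction}

Let $r_s(n)$ be the number of $x\in\Z^s$ with $x_1^2+\cdots+x_s^2=n$, and write $e(z)=\exp(2\pi iz)$. For $s\geq 5$ the circle method approximates $r_s(n)$ by
\begin{equation}\label{eq:rho}
\rho_s(n):=\frac{\pi^{s/2}}{\Gamma(s/2)}\,n^{s/2-1}\,\fS_s(n),\qquad
\fS_s(n):=\sum_{c=1}^\infty\ \sum_{\substack{d\Mod c\\ (d,c)=1}}\left(\frac{G(d,c)}c\right)^se\left(-\frac{nd}c\right),
\end{equation}
where $G(d,c)=\sum_{x\Mod c}e(dx^2/c)$. In 1920, Hardy showed that for small $s$ there is no error term at all. In 1965, Rankin showed that Hardy's range cannot be enlarged.

\begin{theorem}[{\cite{Hardy,Rankin}}]\label{thm:HR}
Let $s\geq 5$. Then $r_s(n)=\rho_s(n)$ for all $n\geq 1$ if and only if $s\leq 8$.
\end{theorem}

For larger $s$ the error term may still vanish on a residue class. We say that Hardy's formula is \emph{exact on $B\Mod A$} if $r_s(n)=\rho_s(n)$ for all sufficiently large $n\equiv B\Mod A$. The oldest examples are Eisenstein's formula for $r_{10}(4m+3)$ and Liouville's formula for $r_{12}(2m)$; see \cite{Ramanujan} for the complete expressions for $r_{10}$ and $r_{12}$. There are similar formulae for $r_9(8m+5)$ and $r_{11}(8m+7)$, for which we refer to Cooper \cite{Cooper9,Cooper11}.

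The converse problem is to find all such classes. For even $s$, Bell and James studied whether a formula by divisor sums can hold for all $n$ divisible by a prescribed exact power of $2$ (see \cite{James}). Varma \cite{Varma} proved that for even $s>10$ the error term cannot be expressed through cusp forms with complex multiplication (CM), and Rouse \cite{Rouse} obtained sharp upper bounds for it. Neither result, nor Theorem~\ref{thm:HR}, excludes vanishing on a residue class, and to our knowledge the classes have not been determined before.

In this paper we determine them, subject to one restriction. Let $\cF_s$ be the set of normalized newforms $f=\sum a_f(n)e(nz)$
\begin{itemize}
\item of weight $s/2$ and level dividing $4$, if $s$ is even;
\item of weight $s-1$ and level dividing $2$, if $s$ is odd.
\end{itemize}
An odd prime $p$ is a \emph{Lehmer prime for $s$} if $a_f(p^\nu)=0$ for some $\nu\geq1$ and some $f\in\cF_s$ without CM. We know no example of such a prime.

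For a positive definite quadratic form $Q$ with integer coefficients, let $r_Q(n)$ be its representation number, and let $\rho_Q(n)$ be Siegel's weighted average of the representation numbers over the genus of $Q$. For a sum of $s\geq5$ squares we have $\rho_Q=\rho_s$. The form $Q$ is primitive if its coefficients have no common factor.

\begin{theorem}\label{thm:main}
(i) Let $s\geq 9$ and $A,B\geq 1$. Suppose that no Lehmer prime for $s$ divides $\gcd(A,B)$; this is automatic if $\gcd(A,B)$ is a power of $2$. Then Hardy's formula is exact on $B\Mod A$ if and only if one of the following holds for every positive $n\equiv B\Mod A$:
\begin{enumerate}
\item[{\rm(9)}] $s=9$ and $n$ is of the form $4^j(8m+5)$;
\item[{\rm(10)}] $s=10$ and $n$ is not a sum of two squares;
\item[{\rm(11)}] $s=11$ and $n$ is of the form $4^j(8m+7)$;
\item[{\rm(12)}] $s=12$ and $n$ is even;
\item[{\rm(15)}] $s=15$ and $n$ is of the form $4^j(8m+3)$.
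\end{enumerate}

(ii) Consider primitive positive definite forms $Q$ in $s$ variables, where $s$ runs over all even integers $s\geq4$. Up to equivalence, only finitely many of them admit coprime $A,B\geq 1$ such that $r_Q(n)=\rho_Q(n)$ for all sufficiently large $n\equiv B\Mod A$, and $\rho_Q(n)>0$ for some positive $n\equiv B\Mod A$.
\end{theorem}

\begin{remark}
The identities in (i) are classical or follow quickly from Kohnen's theory \cite{Kohnen}. The new assertion is that there are no others. We do not remove the hypothesis on $\gcd(A,B)$, and doing so would prove Lehmer's conjecture \cite{Lehmer} on Ramanujan's function $\tau$. Indeed, if $\tau(p)=0$, then \eqref{eq:24} shows that Hardy's formula for $s=24$ is exact on $p\Mod{p^2}$. We do not prove the analogue of (ii) for odd $s$.
\end{remark}

For reduced classes, Theorem~\ref{thm:main} and Dirichlet's theorem give the following unconditional list.

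\begin{corollary}\label{cor:reduced}
Let $s\geq 9$ and $\gcd(A,B)=1$. Hardy's formula is exact on $B\Mod A$ if and only if $s=9$, $10$, $11$ or $15$ and this class is contained in $5\Mod 8$, $3\Mod 4$, $7\Mod 8$ or $3\Mod 8$, respectively.
\end{corollary}

The proof of (i) separates the Hecke components of the error term and reduces their vanishing to a question at the prime $2$. For odd $s$, a four-term identity involving a Kloosterman sum of modulus $4$ produces the three exceptional classes, and it also lets us exclude every other class.

Section~\ref{sec:notations} fixes notation and states the results on modular forms that we use. In Section~\ref{sec:exceptional} we prove (i) for $s=9,11,15$. Section~\ref{sec:odd} treats the remaining odd $s$, and Section~\ref{sec:even} treats even $s$. Part (ii) is proved in Section~\ref{sec:partii}.

\section{Notations}\label{sec:notations}

Let $q=e(z)$ for $z\in\HH$ and $\theta(z)=\sum_{m\in\Z}q^{m^2}$. We use principal branches of powers, $(\frac\cdot\cdot)$ is the Kronecker symbol, and $v_\ell$ is the $\ell$-adic valuation. Arithmetic functions vanish at non-integers. For $\gamma\in\Gamma_0(4)$ with bottom row $(c,d)$,
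\begin{equation}\label{eq:mult}
J(\gamma,z):=\frac{\theta(\gamma z)}{\theta(z)}=\left(\frac cd\right)\varepsilon_d^{-1}(cz+d)^{1/2},
\end{equation}
where $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\Mod4$. Let $M_{s/2}$ and $S_{s/2}$ be the spaces of modular forms and cusp forms on $\Gamma_0(4)$ with automorphy factor $J^s$. Both are preserved by
\[
(f|U)(z):=\frac14\sum_{d\Mod 4}f\left(\frac{z+d}4\right),\qquad (f|W)(z):=(-2iz)^{-s/2}f\left(-\frac1{4z}\right).
\]
The operator $W$ is a unitary involution and fixes $\theta^s$. The series $1+\sum\rho_s(n)q^n$ is the projection of $\theta^s$ to the orthogonal complement of $S_{s/2}$. Hence
\begin{equation}\label{eq:g}
g_s:=\sum_{n\geq1}a_s(n)q^n\in S_{s/2}\quad\text{and}\quad g_s|W=g_s,\qquad\text{where } a_s(n):=r_s(n)-\rho_s(n).
\end{equation}

We have $|G(d,c)|=\sqrt c$, $0$ or $\sqrt{2c}$ according as $c$ is odd, $2\|c$ or $4|c$. So an odd $c$ contributes at most $c^{1-s/2}$ to $\fS_s(n)$ in absolute value, and a multiple $c$ of $4$ contributes at most $(c/2)^{1-s/2}$. This gives
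\begin{equation}\label{eq:singbound}
|\fS_s(n)-1|\leq\zeta(\tfrac s2-1)-1 .
\end{equation}

Given $A$ and $B$, we put $N=4A$ in Sections~\ref{sec:notations}--\ref{sec:even}, and
\[
\cS:=\{n\geq1:\ nu^2\equiv B\Mod A\text{ for some $u$ prime to }N\}.
\]
The next lemma is a standard passage to square classes. Its analogue for congruences is used, for example, by Radu \cite{Radu}.

\begin{lemma}\label{lem:square}
If Hardy's formula is exact on $B\Mod A$, then $a_s(n)=0$ for all $n\in\cS$.
\end{lemma}

\begin{proof}
By assumption $\sum_{r\Mod A}e(-rB/A)g_s(z+r/A)$ is a polynomial in $q$. It tends to $0$ as $z$ approaches any rational number vertically, because $g_s$ is a cusp form. So it is identically zero.

Let $u$ be prime to $N$, and take $\gamma\in\Gamma_0(4)$ with bottom row $(N^2,u)$. The matrix
\[
\begin{pmatrix}1&r/A\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-ru^2/A\\0&1\end{pmatrix}
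\]
lies in $\Gamma_0(4)$ and has bottom row $(N^2,u-16Aru^2)$. Since $N^2$ is a square, \eqref{eq:mult} gives $g_s(\gamma z+r/A)=J(\gamma,z)^sg_s(z+ru^2/A)$. Therefore $\sum_re(-rB/A)g_s(z+ru^2/A)=0$, which is the assertion.
\end{proof}

For the rest of this section let $s=2k+1\geq 9$ be odd, and put $\epsilon=(\frac 2s)$. For odd primes $p$, the Hecke operator $T(p^2)$ replaces the coefficient $a(n)$ by
\begin{equation}\label{eq:Hecke}
a(p^2n)+\left(\frac{(-1)^kn}p\right)p^{k-1}a(n)+p^{2k-1}a(n/p^2).
\end{equation}
It commutes with $U$ and $W$. The plus spaces $M^+\subset M_{s/2}$ and $S^+\subset S_{s/2}$ consist of the forms whose coefficients are supported on $n\equiv0,s\Mod4$.

Let $F\in\cF_s$, and let $t\geq1$ be squarefree. We write $D_t$ for the discriminant of $\Q(\sqrt{(-1)^kt})$, $\chi_t=(\frac{D_t}\cdot)$, and $L(F,t)$ for the central value of the $L$-function of $F\otimes\chi_t$. The sign $w(F,t)$ of its functional equation depends only on the class of $t$ in $\Q_2^\times/\Q_2^{\times2}$, and it is $+1$ if $F$ has level $1$. Define the multiplicative function
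\[
\beta_t(m):=\sum_{d|m}\mu(d)\chi_t(d)d^{k-1}a_F(m/d).
\]
We use the following results.

\begin{enumerate}
\item[(A)] (Shimura \cite{Shimura}, Niwa \cite{Niwa}.) We have $S_{s/2}=\bigoplus_{F\in\cF_s}S(F)$, where each $T(p^2)$ acts on $S(F)$ by $a_F(p)$. The dimension of $S(F)$ is $2$ if $F$ has level $1$, and $1$ otherwise. If $\sum a(n)q^n\in S(F)$, then $a(tm^2)=a(t)\beta_t(m)$ for odd $m$.

\item[(B)] (Kohnen \cite{Kohnen}, Kohnen--Zagier \cite{KZ}.) The space $S^+$ is the direct sum of one line in each $S(F)$ with $F$ of level $1$. If $\sum b(n)q^n$ spans this line, then $b(|D_t|m^2)=b(|D_t|)\beta_t(m)$ for all $m\geq 1$. Moreover, $b(|D_t|)\neq0$ if and only if $L(F,t)\neq0$.

\item[(C)] (Waldspurger \cite[Th\'eor\`eme 1, Corollaire 2]{Waldspurger}.) Let $\sum a(n)q^n\in S(F)$. If $a(t)\neq0$, then $L(F,t)\neq0$. If $t,t'$ are squarefree and $t'/t\in\Q_2^{\times2}$, then
\[
a(t)^2L(F,t')\,t'^{\,k-1/2}=a(t')^2L(F,t)\,t^{k-1/2}.
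\]

\item[(D)] (Friedberg--Hoffstein \cite[Theorem B]{FH}.) If $w(F,t)=1$, then there is a squarefree $t'\geq 1$ with $L(F,t')\neq0$ and $t'/t\in\Q_p^{\times2}$ for all $p|N$.

\item[(E)] (Serre \cite{Serre}.) Let $F$ have level $1$, let $\ell\in\{2,3,5\}$, and let $\fl$ be a prime of $\overline\Z$ above $\ell$. Then there is an integer $i$ such that $a_F(p)\equiv p^i+p^{2k-1-i}\Mod\fl$ for all primes $p\neq\ell$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}(i) for \texorpdfstring{$s=9,11,15$}{s=9,11,15}}\label{sec:exceptional}

The proposition and the lemma of this section hold for every odd $s=2k+1\geq9$. We will use both again in Section~\ref{sec:odd}.

\begin{proposition}\label{prop:plus}
Let $f=\sum a(n)q^n\in M_{s/2}$ satisfy $f|W=f$, and put
\[
f^+:=f|U|W+\epsilon2^{k-1}f=\sum b(n)q^n .
\]
Then $f^+\in M^+$, and
\begin{align}
b(n)&=\epsilon2^ka(n)&&\text{for }n\equiv s+4\Mod8,\label{eq:b1}\\
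b(4n)&=\epsilon2^k\left(a(4n)+\epsilon2^{k-1}a(n)\right)&&\text{for all }n.\label{eq:b2}
\end{align}
In particular, $f^+|U=\epsilon2^kf^+|W$.
\end{proposition}

The operator $f\mapsto f|U|W$ was studied by Niwa \cite{Niwa} and Kohnen \cite{Kohnen}. We compute it directly, because we need the class modulo $8$ in \eqref{eq:b1}.

\begin{proof}
By definition,
\[
(f|U|W)(z)=\frac14(-2iz)^{-s/2}\sum_{d=-1}^{2}f\left(\frac d4-\frac1{16z}\right).
\]
Since $f|W=f$, the term $d=0$ contributes $2^{2k-1}f(4z)$.

For $d=\pm1$, the matrix $\left(\begin{smallmatrix}1&0\\4d&1\end{smallmatrix}\right)$ sends $z-\frac d4$ to $\frac d4-\frac1{16z}$. Hence $f(\frac d4-\frac1{16z})=(4dz)^{s/2}f(z-\frac d4)$. We have $(4dz)^{s/2}=2^{s/2}e(ds/8)(-2iz)^{s/2}$, so these two terms contribute $2^{s/2-2}\sum K(n)a(n)q^n$, where
\[
K(n):=\sum_{d=\pm1}e\left(\frac{d(s-2n)}8\right)=\sqrt2\left(\frac2{s-2n}\right).
\]
Up to an eighth root of unity, $K(n)$ is a Kloosterman sum of modulus $4$ for the multiplier of $\theta^s$. It equals $\epsilon\sqrt2$ if $n\equiv0,s\Mod4$, and $-\epsilon\sqrt2$ otherwise.

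Let $f^*(z)$ be the contribution of $d=2$, and put $\phi=f/\theta^s$. By Jacobi's inversion formula, $\theta(\frac12-\frac1{16z})=(-8iz)^{1/2}\sum_{m\text{ odd}}q^{m^2}$, so
\[
f^*(z)=2^{s-2}\Big(\sum_{m\text{ odd}}q^{m^2}\Big)^s\phi\left(\frac12-\frac1{16z}\right).
\]
The function $\phi$ is invariant under $z\mapsto1-\frac1{4z}$, and this map sends $\frac12-\frac1{16z}$ to $\frac12-\frac1{16(z-1/8)}$. Thus $f^*(z+\frac18)=e(\frac s8)f^*(z)$. The coefficients $a^*(n)$ of $f^*$ are therefore supported on $n\equiv s\Mod8$.

Adding the four terms, we get
\[
b(n)=2^{2k-1}a(n/4)+2^{k-1}\left(\epsilon+\frac{K(n)}{\sqrt2}\right)a(n)+a^*(n).
\]
This vanishes unless $n\equiv0,s\Mod4$, and it gives \eqref{eq:b1} and \eqref{eq:b2}. The last assertion follows from \eqref{eq:b2} and $f^+|W=f|U+\epsilon2^{k-1}f$.
\end{proof}

Next we choose a convenient element of $\cS$. Write a given positive $n_1\equiv B\Mod A$ as
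\begin{equation}\label{eq:n1odd}
n_1=4^jt\,m_0^2m_1^2,
\end{equation}
where $t$ is squarefree, $m_0$ is composed of odd primes dividing $A$, and $m_1$ is prime to $N$. Every prime factor of $m_0$ divides $\gcd(A,B)$, so it is not a Lehmer prime.

\begin{lemma}\label{lem:choose}
Let $F\in\cF_s$ satisfy $w(F,t)=1$. Suppose that $a_F(p)\equiv0\Mod\fl$ for all odd primes $p$, where $\fl$ is a prime above $2$. Then there is a squarefree $t'$ with $t'/t\in\Q_2^{\times2}$ such that
\[
4^jt'm_0^2\in\cS,\qquad L(F,t')\neq0,\qquad\beta_{t'}(m_0)\neq0 .
\]
\end{lemma}

\begin{proof}
Take $t'$ from (D). As $t$ and $t'$ are squarefree, $4^jt'm_0^2/n_1$ is the square of a unit in $\Z_p$ for each $p|N$. Hence $4^jt'm_0^2\in\cS$.

Let $p^\nu\|m_0$ with $\nu\geq 1$, so that $\beta_{t'}(p^\nu)=a_F(p^\nu)-\chi_{t'}(p)p^{k-1}a_F(p^{\nu-1})$. If $p|t'$, this is nonzero because $p$ is not a Lehmer prime and newforms of level $1$ or $2$ have no CM. Suppose that $p\nmid t'$. By the Hecke recurrence, $a_F(p^i)\equiv1$ or $0\Mod\fl$ according as $i$ is even or odd. So $\beta_{t'}(p^\nu)\equiv1\Mod\fl$.
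\end{proof}

\subsection{The identities}
Let $s\in\{9,11,15\}$. There are no cusp forms of level $1$ and weight $8$, $10$ or $14$. So $S^+=0$ by (B), and $g_s^+=0$. By \eqref{eq:b1} and \eqref{eq:b2},
\begin{equation}\label{eq:new}
a_s(n)=0\ \text{ for }n\equiv s+4\Mod8,\qquad a_s(4n)=-\epsilon2^{k-1}a_s(n)\ \text{ for all }n.
\end{equation}
This proves that $r_s(n)=\rho_s(n)$ in the cases (9), (11) and (15).

\subsection{The converse}
Put
\[
\Phi:=\sum_{n\geq1}(-1)^{n-1}\Big(\sum_{d|n,\ n/d\text{ odd}}d^3\Big)q^n=q-8q^2+28q^3-64q^4+\cdots .
\]
By a theorem of Hecke, the $W$-invariant modular forms are the polynomials in $\theta$ and the weight $4$ form $\Phi$ (see \cite[Chapter 7]{CS}). By Theorem~\ref{thm:HR}, $g_s$ is then a nonzero multiple of $\theta^{s-8}\Phi$. It spans the $W$-invariant cusp forms, so it lies in a single space $S(F)$.

The coefficient of $q^n$ in $\theta^{s-8}\Phi$ is odd exactly when $n$ is an odd square. For an odd prime $p$, the coefficient of $q^{p^2}$ is $a_F(p)\pm p^{k-1}$ by (A). Hence $a_F(p)$ is even. Table~\ref{table:coefficients} lists the coefficients at a set of representatives $t_0$ of $\Q_2^\times/\Q_2^{\times2}$.

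\begin{table}[!htbp]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
$t_0$ & $1$ & $2$ & $3$ & $5$ & $6$ & $7$ & $10$ & $14$\\
\hline
$s=9$ & $1$ & $-6$ & $12$ & $0$ & $12$ & $-48$ & $60$ & $-120$\\
$s=11$ & $1$ & $-2$ & $-8$ & $20$ & $-36$ & $0$ & $220$ & $-392$\\
$s=15$ & $1$ & $6$ & $0$ & $-84$ & $252$ & $512$ & $28$ & $792$\\
\hline
\end{tabular}
\vspace{0.5ex}
\caption{The coefficient of $q^{t_0}$ in $\theta^{s-8}\Phi$.}
\label{table:coefficients}
\end{table}

Suppose that the class $B\Mod A$ contains a positive $n_1$ which is not of the form listed in Theorem~\ref{thm:main}. In \eqref{eq:n1odd} this means that $t\not\equiv s+4\Mod8$. Let $t_0$ represent the class of $t$. Then $a_s(t_0)\neq0$ by the table. By (C) we have $L(F,t_0)\neq0$, so $w(F,t)=w(F,t_0)=1$.

Take $t'$ from Lemma~\ref{lem:choose}. Applying (C) to $t_0$ and $t'$ gives $a_s(t')\neq0$. By (A) and \eqref{eq:new},
\[
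a_s(4^jt'm_0^2)=(-\epsilon2^{k-1})^j\,a_s(t')\,\beta_{t'}(m_0)\neq0 .
\]
By Lemma~\ref{lem:square}, Hardy's formula is not exact on $B\Mod A$. This proves Theorem~\ref{thm:main}(i) for $s=9,11,15$.

\section{Proof of Theorem~\ref{thm:main}(i) for the other odd \texorpdfstring{$s$}{s}}\label{sec:odd}

Now let $s=2k+1$ with $s=13$ or $s\geq17$. We must show that Hardy's formula is not exact on $B\Mod A$. This follows from two nonvanishing statements.

\begin{proposition}\label{prop:nonzero}
For these $s$ we have $g_s^+\neq0$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $F\in\cF_s$ have level $1$. For every squarefree $t\geq1$ and every $i\geq1$,
\[
P_i(t):=\beta_t(2^i)+\epsilon2^k\beta_t(2^{i-1})\neq0 .
\]
\end{proposition}

Assume both propositions, and suppose that the formula is exact on $B\Mod A$. By \eqref{eq:Hecke}, the cusp forms whose coefficients vanish on $\cS$ form a subspace stable under $T(p^2)$ for $p\nmid N$. By strong multiplicity one, these operators separate the spaces $S(F)$. So Lemma~\ref{lem:square} shows that every component $g_F\in S(F)$ of $g_s$ has vanishing coefficients on $\cS$. Also $g_F|W=g_F$.

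By Proposition~\ref{prop:nonzero} we can choose $F$ with $h:=g_F^+=\sum b(n)q^n\neq0$. Then $h\in S^+\cap S(F)$, so $F$ has level $1$. Proposition~\ref{prop:plus} gives
\[
h|W=\epsilon2^{-k}\sum b(4n)q^n .
\]
By (D) with $t=2$, and by (B), there is an even squarefree $t''$ with $b(4t'')\neq0$. Since $b(t'')=0$, we have $h|W\neq\pm h$. The space $S(F)$ has dimension $2$, so its $W$-invariant subspace is the line spanned by $h+h|W$. As $g_F\neq0$ lies on this line,
\begin{equation}\label{eq:relation}
b(4n)+\epsilon2^kb(n)=0\qquad\text{for all }n\in\cS .
\end{equation}

Take any positive $n_1\equiv B\Mod A$. Lemma~\ref{lem:choose} applies to $F$, by (E) with $\ell=2$. Let $n=4^jt'm_0^2\in\cS$ be the resulting integer, and write $4n=|D_{t'}|\,4^im_0^2$ with $i\geq0$. If $i=0$, then $n\not\equiv0,s\Mod4$ and $b(n)=0$. With $P_0(t'):=1$, (B) therefore gives
\[
b(4n)+\epsilon2^kb(n)=b(|D_{t'}|)\,\beta_{t'}(m_0)\,P_i(t')
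\]
in all cases. The three factors are nonzero, which contradicts \eqref{eq:relation}. It remains to prove the two propositions.

\subsection{Proof of Proposition~\ref{prop:nonzero}}
Put
\begin{align*}
X_s&:=r_s(4)+\epsilon2^{k-1}r_s(1)=2s\left(1+\tfrac13(s-1)(s-2)(s-3)+\epsilon2^{k-1}\right),\\
Y_s&:=2^{s-2}\pi^{s/2}/\Gamma(s/2).
\end{align*}
Suppose that $g_s^+=0$. Then \eqref{eq:b2} with $n=1$ gives $X_s=Y_s(\fS_s(4)+\epsilon2^{-k}\fS_s(1))$. By \eqref{eq:singbound},
\begin{equation}\label{eq:ratio}
\left|\frac{X_s}{Y_s}-1\right|\leq(1+2^{-k})\,\zeta(\tfrac s2-1)-1<
\begin{cases}0.05,&s=13,\\0.02,&s\geq17.\end{cases}
\end{equation}
We have $Y_1=\frac12$ and $Y_{s+2}=8\pi Y_s/s$. Table~\ref{table:XY} shows that \eqref{eq:ratio} fails for $s=13,17,19,21,27$.

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$s$ & $13$ & $17$ & $19$ & $21$ & $27$\\
\hline
$\epsilon$ & $-1$ & $1$ & $-1$ & $-1$ & $-1$\\
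$X_s$ & $10634$ & $42466$ & $52326$ & $74298$ & $59670$\\
$\lfloor Y_s\rfloor$ & $12122$ & $39267$ & $58052$ & $76790$ & $100957$\\
\hline
\end{tabular}
\vspace{0.5ex}
\caption{Values of $X_s$ and $Y_s$.}
\label{table:XY}
\end{table}

Two cases remain. If $\epsilon=1$ and $s\geq23$, then $X_s\geq X_{23}=188830$. The recurrence shows that $Y_s\leq Y_{27}<101000$, so \eqref{eq:ratio} fails.

If $\epsilon=-1$ and $s\geq29$, then $X_s<0$, and \eqref{eq:ratio} fails again. Indeed, the inequality $2^{k-1}>1+\frac13(s-1)(s-2)(s-3)$ reads $8192>6553$ at $s=29$. Replacing $s$ by $s+2$ doubles its left side and multiplies its right side by less than $2$. \qed

\subsection{Proof of Proposition~\ref{prop:two}}
Write $\lambda_i=a_F(2^i)$, $\lambda_{-1}=0$ and $\kappa=\chi_t(2)$. For $i\geq 1$ we have $\lambda_i=\lambda_1\lambda_{i-1}-2^{2k-1}\lambda_{i-2}$ and
\begin{equation}\label{eq:P}
P_i(t)=\lambda_i+2^{k-1}(2\epsilon-\kappa)\lambda_{i-1}-\epsilon\kappa\,2^{2k-1}\lambda_{i-2}.
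\end{equation}

\subsubsection{Case $\kappa\in\{0,\epsilon\}$}
Let $\fl$ be a prime above $3$. The two exponents in (E) have opposite parity, so $\lambda_1\equiv0\Mod\fl$. By the recurrence, $\lambda_i\equiv1$ or $0$ according as $i$ is even or odd. Then \eqref{eq:P} gives
\[
P_i(t)\equiv\begin{cases}1+\epsilon\kappa\Mod\fl,&i\text{ even},\\-2^{k-1}(\epsilon+\kappa)\Mod\fl,&i\text{ odd}.\end{cases}
\]
Both residues are nonzero.

\subsubsection{Case $\kappa=-\epsilon$}
Here the recurrence turns \eqref{eq:P} into
\[
P_i(t)=(\lambda_1+3\epsilon2^{k-1})\,\lambda_{i-1}.
\]
The first factor is nonzero by Deligne's bound $|\lambda_1|\leq2\sqrt2\cdot2^{k-1}$ \cite{Deligne}. Suppose that $\lambda_{i-1}=0$. Then the ratio $\xi$ of the roots of $X^2-\lambda_1X+2^{2k-1}$ is a root of unity. By (E), $\xi$ is congruent to an odd power of $2$ modulo any prime above $3$ or $5$. So its reduction has order $2$ in characteristic $3$, and order $4$ in characteristic $5$. The order of $\xi$ is therefore both of the form $2\cdot3^x$ and of the form $4\cdot5^y$, which is impossible. \qed

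\medskip
This completes the proof of Theorem~\ref{thm:main}(i) for odd $s$.

\section{Proof of Theorem~\ref{thm:main}(i) for even \texorpdfstring{$s$}{s}}\label{sec:even}

In this section $s=2k\geq10$ and $\chi=(\frac{-4}\cdot)$. Every $f\in\cF_s$ has character $\chi^k$. We recall the classical formulae (see \cite{Ramanujan})
\begin{gather}
g_{10}=\frac85\sum_{x,y\in\Z}(x+iy)^4q^{x^2+y^2},\qquad g_{12}=16q\prod_{m\geq1}(1-q^{2m})^{12},\label{eq:1012}\\
a_{24}(n)=\frac{128}{691}\left((-1)^{n-1}259\,\tau(n)-512\,\tau(n/2)\right).\label{eq:24}
\end{gather}
By \eqref{eq:1012}, $r_s(n)=\rho_s(n)$ in the cases (10) and (12).

For the converse, note that $g_s$ is a linear combination of forms $f(dz)$ with $f\in\cF_s$ and $d|4$. So there are constants $\gamma_f(j)$ such that
\begin{equation}\label{eq:gamma}
a_s(2^jm)=\sum_{f\in\cF_s}\gamma_f(j)\,a_f(m)\qquad\text{for all odd }m .
\end{equation}

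\begin{proposition}\label{prop:even}
Suppose that Hardy's formula is exact on $B\Mod A$. Let $n_1\equiv B\Mod A$ be positive, and put $j=v_2(n_1)$. Then $\gamma_f(j)=0$ for every $f\in\cF_s$ without CM.
\end{proposition}

\begin{proof}
We first find the twists among the forms in $\cF_s$. Let $\psi$ be a primitive Dirichlet character, and suppose that $f,f'\in\cF_s$ satisfy $\psi(p)a_{f'}(p)=a_f(p)$ for almost all $p$. Then $f$ is the newform attached to $f'\otimes\psi$, and comparing characters gives $\psi^2=1$. The level of this twist is divisible by $p^2$ if an odd prime $p$ divides the conductor of $\psi$. It is $64$ if the conductor is $8$, and it is $16$ if the conductor is $4$ and $k$ is even (see \cite[\S3]{AL}). So either $\psi=1$ and $f'=f$, or $k$ is odd, $\psi=\chi$ and $f'=\overline f$. Here $\overline f$ is the form with conjugate coefficients. In particular, $f$ has CM exactly when $k$ is odd and $f=\overline f$.

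Write $n_1=2^jm_0m_1$, where $m_0$ is composed of odd primes dividing $A$ and $m_1$ is prime to $N$. If $m\equiv m_1\Mod N$, then $a_s(2^jm_0m)=0$ by Lemma~\ref{lem:square}. By \eqref{eq:gamma} and orthogonality of characters,
\[
\sum_{\psi\Mod N}\ \sum_{f'\in\cF_s}\overline\psi(m_1)\,\gamma_{f'}(j)\,a_{f'}(m_0)\sum_{m\geq1}\psi(m)a_{f'}(m)q^m=0 .
\]
Each inner sum is a cusp form on $\Gamma_1(N^2)$ with first coefficient $1$, and it is an eigenform of $T(p)$ for all $p\nmid N$. Fix $f$ without CM. We project to the eigenvalues of $f$ and take the first coefficient. Note that $a_f(m_0)\neq0$, since no prime factor of $m_0$ is a Lehmer prime.

If $k$ is even, we get $\gamma_f(j)=0$ at once. If $k$ is odd, then $a_{\overline f}(m_0)=\chi(m_0)a_f(m_0)$, and we get
\begin{equation}\label{eq:pair}
\gamma_f(j)=-\chi(m_0m_1)\,\gamma_{\overline f}(j).
\end{equation}
In this case all forms in $\cF_s$ have level $4$. So $g_s=\sum c_ff$ and $\gamma_f(j)=c_fa_f(2)^j$. Put $\alpha=a_f(2)$. By \cite[Theorem 2.1]{AL} and $|\alpha|^2=2^{k-1}$, we have $f|W=\omega(\overline\alpha/\alpha)\overline f$ with $\omega^4=1$. Since $g_s|W=g_s$, it follows that $c_{\overline f}=\omega(\overline\alpha/\alpha)c_f$.

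If $c_f\neq0$, then \eqref{eq:pair} gives $(\overline\alpha/\alpha)^{4(j+1)}=1$. The distinct newforms $f$ and $\overline f$ then have the same slope, that is, $a_f(2)$ and $a_{\overline f}(2)$ have the same $2$-adic valuation. However, Buzzard and Kilford \cite[Theorem B]{BK} proved that the slopes of the overconvergent $2$-adic forms of tame level $1$ and weight $x\mapsto\chi(x)x^k$, with $k$ odd, are $0,2,4,\dots$, each with multiplicity one. This space contains $f$ and $\overline f$. Hence $c_f=0$.
\end{proof}

From now on we suppose that Hardy's formula is exact on $B\Mod A$, and we keep $n_1$ and $j$ as in Proposition~\ref{prop:even}.

\subsection{Case \texorpdfstring{$s=10$}{s=10}}
By \eqref{eq:1012}, $g_{10}$ is a multiple of the CM newform $f$ of weight $5$. We have $a_f(2^\nu)=(-4)^\nu$, and $a_f(p^{2\nu})=p^{4\nu}$ for $p\equiv3\Mod4$. If $p=\varpi\overline\varpi$ splits in $\Z[i]$, then $a_f(p^\nu)\equiv\overline\varpi^{\,4\nu}\not\equiv0\Mod\varpi$. So $a_{10}(n)\neq0$ whenever $n$ is a sum of two squares. Since $a_{10}(n_1)=0$ by Lemma~\ref{lem:square}, we are in case (10).

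\subsection{Case \texorpdfstring{$s\equiv2\Mod4$ and $s\geq14$}{s = 2 mod 4 and s at least 14}}
Here $\gamma_f(j)=c_fa_f(2)^j$ with $a_f(2)\neq0$. By Proposition~\ref{prop:even}, $g_s$ is a combination of forms with CM by $\chi$. This contradicts Varma's theorem \cite{Varma}.

We can also obtain the contradiction directly. Such forms have vanishing third coefficient, so $\rho_s(3)=r_s(3)=8\binom s3$. Put $Z_k=\pi^k3^{k-1}/\Gamma(k)$. By \eqref{eq:singbound}, $|\rho_s(3)/Z_k-1|<0.02$. For $k=7$ we have $Z_7>3058$, so $\rho_{14}(3)>2996>2912=r_{14}(3)$. For odd $k\geq9$ we have $Z_{k+2}/Z_k=9\pi^2/(k(k+1))<1$ and $Z_9<4851$, so $\rho_s(3)<5000<6528\leq r_s(3)$.

\subsection{Case \texorpdfstring{$4|s$}{4 divides s}}
No form in $\cF_s$ has CM, so Proposition~\ref{prop:even} and \eqref{eq:gamma} give
\begin{equation}\label{eq:power2}
r_s(2^j)=\rho_s(2^j).
\end{equation}
If $s=12$, then $a_{12}(1)=16$ forces $j\geq1$, and we are in case (12).

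Let $s=24$. The recurrence $\tau(2^{i+1})=-24\,\tau(2^i)-2^{11}\tau(2^{i-1})$ gives $v_2(\tau(2^i))=3i$. So the two terms in \eqref{eq:24} cannot cancel at $n=2^j$, and \eqref{eq:power2} is impossible.

There remain the even $k\geq8$ with $k\neq12$. We show that $\rho_s(2^j)$ is not an integer. With $B_k$ the Bernoulli number, we have (see \cite{Ramanujan})
\[
\rho_s(n)=\frac{2k}{(2^k-1)|B_k|}\,\sigma^*(n),
\]
where
\[
\sigma^*(n)=\begin{cases}\sigma_{k-1}(n)-2\sigma_{k-1}(n/2)+2^k\sigma_{k-1}(n/4),&k\equiv0\Mod4,\\
\sigma_{k-1}(n)-2^k\sigma_{k-1}(n/4),&k\equiv2\Mod4.\end{cases}
\]

Feit \cite[Theorem A]{Feit} proved that for $k\geq3$ with $k\notin\{4,6,10,12,18\}$ there is a prime $\ell$ modulo which $2$ has order $k$, and such that $\ell>k+1$ or $\ell^2|2^k-1$. For $k=10$ take $\ell=31$, and for $k=18$ take $\ell=73$. In every case $\ell>3$ and $\ell|2^k-1$. By the theorem of von Staudt and Clausen, $v_\ell(B_k/k)\geq0$ if $\ell>k+1$, and $v_\ell(B_k/k)=-1$ if $\ell=k+1$. Hence
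\[
v_\ell\left((2^k-1)B_k/k\right)>0 .
\]

On the other hand $2^{k-1}\equiv2^{-1}\Mod\ell$, so $\sigma_{k-1}(2^i)\equiv2-2^{-i}\Mod\ell$ for $i\geq-1$. For $j\geq1$ this gives $\sigma^*(2^j)\equiv-2^{-j}$ if $4|k$, and $\sigma^*(2^j)\equiv3\cdot2^{-j}$ otherwise. Also $\sigma^*(1)=1$. Thus $v_\ell(\rho_s(2^j))<0$, which contradicts \eqref{eq:power2}.

This completes the proof of Theorem~\ref{thm:main}(i).

\section{Part (ii) of Theorem~\ref{thm:main}}\label{sec:partii}

Let $Q$ be a primitive positive definite form in $s=2k\geq4$ variables, with $A$ and $B$ as in (ii). Let $\Delta$ be the determinant of the Hessian matrix of $Q$, and put $\chi=(\frac{(-1)^k\Delta}\cdot)$. Siegel's formula \cite{Siegel} (see also \cite[Chapter 11]{Iwaniec}) states that
\[
\rho_Q(n)=\frac{(2\pi)^kn^{k-1}}{\Gamma(k)\sqrt\Delta}\prod_p\delta_p(n),\qquad
\delta_p(n)=\lim_{\nu\to\infty}\frac{\#\{x\Mod{p^\nu}:Q(x)\equiv n\Mod{p^\nu}\}}{p^{\nu(s-1)}},
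\]
and that for $p\nmid2\Delta$,
\[
\delta_p(n)=\left(1-\chi(p)p^{-k}\right)\sum_{i=0}^{v_p(n)}\left(\chi(p)p^{1-k}\right)^i .
\]

Let $n$ be a unit in $\Z_p$. The substitution $x\mapsto ux$ shows that $\delta_p$ is constant on $n\Z_p^{\times2}$. This set has measure $(p-1)/2p$ for odd $p$, and $1/8$ for $p=2$. There are only $p^{\nu s}$ vectors modulo $p^\nu$, so
\begin{equation}\label{eq:density}
\delta_p(n)\leq3\ \text{ for odd }p,\qquad\delta_2(n)\leq8 .
\end{equation}

Put $N=8A\Delta$, and let $n_1\equiv B\Mod A$ be positive with $\rho_Q(n_1)>0$. We choose $b$ prime to $N$ by the Chinese remainder theorem. Modulo $p^{v_p(N)}$, it is congruent to $n_1$ if $p|A$. For the other $p|N$ it is congruent to a value of $Q$ prime to $p$, which exists because $Q$ is primitive. Then $b\equiv B\Mod A$, and $\delta_p(b)>0$ for all $p|2\Delta$. For $n\equiv b\Mod N$ we obtain
\begin{equation}\label{eq:R}
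\rho_Q(n)=R\,\sigma(n),\qquad\sigma(n):=\sum_{d|n}\chi(n/d)d^{k-1},
\end{equation}
with $R>0$ independent of $n$. Let $\omega(\Delta)$ be the number of primes dividing $\Delta$. By \eqref{eq:density} and $\prod_p(1+p^{-2})<2$,
\begin{equation}\label{eq:Rupper}
R\leq\frac{16\cdot3^{\omega(\Delta)}(2\pi)^k}{\Gamma(k)\sqrt\Delta}.
\end{equation}

\begin{proposition}\label{prop:R}
We have $R\geq(2k\cdot4^k)^{-2}$.
\end{proposition}

Together with \eqref{eq:Rupper}, the proposition gives
\[
\frac{\sqrt\Delta}{3^{\omega(\Delta)}}\leq\frac{64k^2(32\pi)^k}{\Gamma(k)} .
\]
The left side is bounded below by a positive constant and tends to infinity with $\Delta$. The right side tends to $0$ as $k\to\infty$. So $k$ and $\Delta$ are both bounded. There are finitely many classes of forms of a given rank and determinant, and (ii) follows.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
By \eqref{eq:R}, $R\,\sigma(n)=r_Q(n)$ is an integer for all large $n\equiv b\Mod N$. In particular $R$ is rational. Put $e_\ell=v_\ell(2^{2k-2}-1)$ for odd primes $\ell$, and $e_2=v_2(3^{2k-2}-1)=3+v_2(k-1)$.

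Fix $\ell$, and consider the homomorphism
\[
\psi:(\Z/N\ell^{e_\ell+1}\Z)^\times\to(\Z/\ell^{e_\ell+1}\Z)^\times,\qquad\psi(x)=\chi(x)x^{k-1}.
\]
By the choice of $e_\ell$, its image contains an element whose square is not $1$. So the image has at least three elements. Lift $b$ to a unit $b'$ modulo $N\ell^{e_\ell+1}$, and choose a unit $u$ with $\psi(u)\notin\{-1,-\psi(b')\}$.

By Dirichlet's theorem there are arbitrarily large distinct primes $p_1\equiv u$ and $p_2\equiv b'u^{-1}$ modulo $N\ell^{e_\ell+1}$. Then $p_1p_2\equiv b\Mod N$, and neither $\psi(p_1)$ nor $\psi(p_2)$ is $-1$. Hence
\[
\sigma(p_1p_2)=\pm\left(1+\chi(p_1)p_1^{k-1}\right)\left(1+\chi(p_2)p_2^{k-1}\right)
\]
has $\ell$-adic valuation at most $2e_\ell$. It follows that $v_\ell(R)\geq-2e_\ell$ for every $\ell$. Since $\prod_\ell\ell^{e_\ell}\leq8(k-1)(2^{2k-2}-1)<2k\cdot4^k$, the proposition follows.
\end{proof}

\end{document}
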